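# Transition dynamics with reused aging clocks: threshold and exact rate of logarithmic time evolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Logarithmic time evolution arises when each transition of a system must wait for the tick of a local clock with waiting time density $\psi(\tau)\simeq\tau^{-1-\alpha}$, $0<\alpha<1$. Existing derivations require a previously unused clock at every step. We remove this assumption and let the system return to its earlier states. On any irreducible network of $N$ states, the mean number of transitions grows as $\ln t$ if $N(1-\alpha)>1$, as $\ln^2t$ if $N(1-\alpha)=1$, and as $t^{1-N(1-\alpha)}$ otherwise. For a ring we solve the logarithmic regime, obtaining the exact rate and all moments including their first correction. The known result is the limit $N\to\infty$. On infinite lattices, returns preserve the logarithm and strictly increase its prefactor.

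---

Tap a jar of sand and its level drops. Keep tapping and it goes on dropping, although each further millimeter takes many times longer than the one before [1]. Such logarithmic creep is also seen in crumpled sheets [2], frictional contacts [3] and electron glasses [4]. Lomholt, Lizana, Metzler and Ambjörnsson proposed a simple mechanism for it [5]. Every state carries its own clock with power-law intervals between ticks, and the system can leave a state only when that clock ticks. Their system moves along an infinite chain and never meets the same clock twice. The ratios of successive transition times are then independent, and this independence also underlies the recent theory of logarithmically aging diffusion [6,7]. A diffusing particle, however, returns to sites it has left, and a finite system must use the same clocks indefinitely.

Here we determine when the logarithm survives the reuse of clocks. For a directed ring of $N$ states with $N(1-\alpha)>1$ and the scale-free clocks of Ref. [5], we show that the number $n(t)$ of transitions has the moments

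$$
\langle n^q(t)\rangle=\left[\frac{\ln(t/t_*)}{\mu_N}\right]^q\left\{1+\frac q2\left[\frac{q\sigma_N^2}{\mu_N}-\mu_N\right]\frac1{\ln(t/t_*)}+o\!\left(\frac1{\ln t}\right)\right\}\tag{1}
$$

for $q=1,2,\dots$, where

$$
\mu_N=\frac{\sum_{m\ge0}c_m^N\,[\Psi(m+1)-\Psi(m+\alpha)]}{\sum_{m\ge0}c_m^N},\qquad c_m=\frac{\Gamma(m+\alpha)}{\Gamma(\alpha)\,m!}.\tag{2}
$$

Here $\Psi$ is the digamma function, and $\sigma_N$ and $t_*$ are given explicitly below. As $N\to\infty$ only the term $m=0$ survives, and Eq. (1) becomes the central result of Ref. [5].

The restriction on $N$ is sharp and does not depend on the ring geometry. For any irreducible network, and for clocks with a microscopic time scale, we prove

$$
\begin{aligned}
\langle n(t)\rangle&\sim\mu^{-1}\ln t &&\text{if } N(1-\alpha)>1,\\
\langle n(t)\rangle&\asymp\ln^2t &&\text{if } N(1-\alpha)=1,\\
\langle n(t)\rangle&\asymp t^{1-N(1-\alpha)} &&\text{if } N(1-\alpha)<1.
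\end{aligned}\tag{3}
$$

The symbol $\asymp$ means that the ratio stays between two positive constants. In the first case $n(t)/\ln t\to1/\mu$ almost surely and in all moments. The rate $\mu$ depends only on $\alpha$ and the network, and equals $\mu_N$ on the ring.

The model is as follows. Independent renewal clocks, one per state, start at time $0$. The system enters state $x_0$ at time $T_0=t_0>0$. Having entered $x_n$ at $T_n$, it moves to $x_{n+1}$ at the next tick $T_{n+1}$ of the clock at $x_n$. We put $\tau_n=T_{n+1}-T_n$, $n(t)=\max\{n:T_n\le t\}$ and $\beta=1-\alpha$. The *route* $x_0,x_1,\dots$ is independent of the clocks. It is either an irreducible Markov chain on $N\ge2$ states with $x_{n+1}\ne x_n$, or a walk on $\mathbb Z^d$ with independent, identically distributed nonzero steps, for which we set $N=\infty$. The ring is $x_n=n \bmod N$, and the chain of Ref. [5] is $x_n=n$.

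For intuition, think of a courier who circulates among a few offices and can leave each only when its clerk appears. The clerks work in bursts, so a clerk seen recently is likely to appear again soon. Quick rounds therefore breed quick rounds, and this feedback competes with aging. For $\alpha=1/2$, the exponent of return times in one-dimensional diffusion, Eq. (3) says that three clerks suffice to produce $\ln t$, whereas two produce $\ln^2t$.

To describe this memory, let the *age* $a_y$ be the time since the system last left $y$, or since time $0$ if it has not yet done so. That departure was a tick, and the history of the system carries no information on later ticks at $y$. Given the history, $\tau_n$ therefore has the forward waiting time density $\psi_1(\tau|a_{x_n})$, and a step from $x$ changes the ages to

$$
a_x'=0,\qquad a_y'=a_y+\tau\quad(y\ne x).\tag{4}
$$

We consider two kinds of clocks. *Microscopic* clocks have a bounded density $\psi(\tau)\sim A\tau^{-1-\alpha}$ and a non-increasing tick rate (renewal density) $u(s)$. The Pareto density used in Ref. [5] qualifies, because its hazard rate decreases [8]. *Scale-free* clocks follow the Dynkin–Lamperti law [9],

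$$
\psi_1(\tau|a)=\frac{\sin\pi\alpha}{\pi}\,\frac{a^\alpha}{\tau^\alpha(a+\tau)},\tag{5}
$$

with $u(s)=s^{-\beta}$. For them $\tau_n=X_na_{x_n}$, where the $X_n$ are independent with density $\psi_1(\cdot|1)$.

Parts of this problem have appeared in other settings. For $N=2$ the waiting times are the overshoots of Kemperman's oscillating random walk, whose cotangent criterion contains $\mu_2$ and the threshold $\alpha=1/2$ [10,11]. For the ring with $N=3$, the ratio of consecutive waiting times is governed by a random continued fraction whose stationary law was found by Asci, Letac and Piccioni [12]. The inequality $N\beta>1$ is the classical condition for $N$ stable regenerative sets to have no common point [13]. Fontes, Gomes and Sanchis showed that it suffices for the survival of a contact process with renewal recoveries [14]. To our knowledge, the solution for general $N$ and the growth laws (3) on general networks are new.

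We first solve the ring with scale-free clocks. For $n\ge N$ the current state was last left at $T_{n-N+1}$, so

$$
T_{n+1}=T_n+X_nS_n,\qquad S_n=T_n-T_{n-N+1}.\tag{6}
$$

Introduce the ratios $b_n=T_{n-1}/T_n$, and let $\Pi=T_{n-N+1}/T_n$ be the product of the last $N-1$ of them. By Eq. (5) the next ratio has the density

$$
\lambda(b)\,\frac{(1-\Pi)^\alpha}{1-\Pi b},\qquad \lambda(b)=\frac{\sin\pi\alpha}{\pi}\,b^{\alpha-1}(1-b)^{-\alpha}.\tag{7}
$$

The last $N-1$ ratios thus form a Markov chain. The moments of $\lambda$ are the numbers $c_m$, so

$$
\int_0^1\frac{\lambda(b)\,db}{1-yb}=\sum_{m\ge0}c_my^m=(1-y)^{-\alpha}.\tag{8}
$$

We claim that the stationary density of the chain is

$$
p(b_1,\dots,b_{N-1})=\frac1Z\,\frac{\lambda(b_1)\cdots\lambda(b_{N-1})}{(1-b_1\cdots b_{N-1})^{\alpha}}.\tag{9}
$$

Indeed, multiplying (9) by (7) gives the joint density of $N$ consecutive ratios,

$$
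\frac{\lambda(b_1)\cdots\lambda(b_N)}{Z\,(1-b_1\cdots b_N)}.
$$

This is symmetric in all its arguments. Integrating out the oldest ratio with Eq. (8) returns $p$, which proves the claim.

Expanding the denominator of (9) shows that $p$ is a mixture. One picks an integer $m$ with probability $c_m^N/Z$ and then draws the ratios independently from the beta distribution with parameters $(m+\alpha,\beta)$. Since $c_m\sim m^{-\beta}/\Gamma(\alpha)$, the normalization $Z=\sum_mc_m^N$ is finite exactly when $N\beta>1$. Given $m$, the mean of $-\ln b$ is $\Psi(m+1)-\Psi(m+\alpha)$. The mean advance of $\ln T_n$ per step is therefore Eq. (2).

The correlations between ratios also enter the other two constants. Let $b_1$ denote the newest ratio, and define

$$
V_i=b_1\cdots b_{i-1}(1-b_i)\quad(1\le i\le N-1),\qquad [v,w]=\sum_{i+j\le N}v_iw_j .
$$

Let $V$ and $W$ be independent vectors of this form built from $p$, and let $V^0$ be built from independent ratios of density $\lambda$. In the Supplementary Material we prove Eq. (1) with

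$$
\sigma_N^2=\operatorname{Var}(\ln b_1)-2\operatorname{Cov}\big(\ln b_1,\ln[V,W]\big),\tag{10}
$$

$$
\ln\frac{t_*}{t_0}=N(\mu_\infty-\mu_N)+\big\langle\ln[V^0,W]\big\rangle-\big\langle\ln[V,W]\big\rangle.\tag{11}
$$

Here $b_1$ belongs to $V$, and $\mu_\infty=\Psi(1)-\Psi(\alpha)$ is the rate of Ref. [5]. For the smallest rings the series can be summed:

$$
\mu_2=\pi\cot\pi\alpha,\qquad \mu_3=\frac\pi3\Big(\cot\pi\alpha+\cot\frac{\pi\alpha}2\Big).\tag{12}
$$

These vanish at the thresholds $\alpha=1/2$ and $\alpha=2/3$. At $\alpha=1/2$, each lap of a three-state ring multiplies the time by $e^\pi$ in geometric mean, compared with $64$ for three unused clocks.

Why is the threshold the same on every network? A tick at time $a+s$ either is the first tick after $a$ or follows that first tick. For microscopic clocks this gives

$$
u(a+s)=\psi_1(s|a)+\int_0^s\psi_1(\tau|a)\,u(s-\tau)\,d\tau.\tag{13}
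$$

For scale-free clocks the same identity holds without the first term on the right, as follows from Eq. (8) with $\tau=s(1-b)$. Hence $\int_0^\infty\prod_yu(a_y+s)\,ds$, which measures the expected number of future coincidences of all clocks, cannot increase on average, whichever clock is used next. The integral converges exactly when $N\beta>1$. The Supplementary Material derives all three lines of Eq. (3) from this observation.

The argument also covers infinite lattices. There we find $0<\mu\le\mu_\infty$, with strict inequality whenever the walk can revisit a site. For the simple random walk, the event $n(t)\ge k$ is independent of the $k$th and later displacements. Wald's identity then gives

$$
\big\langle|x_{n(t)}-x_0|^2\big\rangle=\langle n(t)\rangle\sim\mu^{-1}\ln t,\qquad \mu<\mu_\infty.\tag{14}
$$

Diffusion among persistent clocks is thus logarithmic in every dimension. It is strictly faster than in the model of Refs. [6,7], where the forward waiting time is drawn afresh at each step.

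To summarize, logarithmic aging requires neither infinitely many states nor independent time ratios. It requires more than $1/(1-\alpha)$ clocks, and on a ring the resulting dynamics remains exactly solvable. We have not determined the prefactors in the last two lines of Eq. (3) or the value of $\mu$ on general networks. The correction term in Eq. (1) is established for scale-free clocks only.

## Supplementary Material

Primes denote values after one step, and $\mathsf E$ is the average over that step given the history. The positive constants $c$, $C$, $\delta$ and $\rho<1$ may change from line to line. They may depend on the model and on $t_0$, but not on $n$, $t$ or the ages.

### Bounds on the forward waiting time

Write $\hat a=1+a$ for microscopic clocks and $\hat a=a$ for scale-free clocks. In the microscopic case $u$ is bounded, because $\psi$ is. The renewal function grows as a constant times $s^\alpha$ [9], and monotonicity gives $u(s)\sim Bs^{-\beta}$ with $B>0$. In both cases, therefore, $u(s)\asymp\hat s^{-\beta}$. We need two further facts.

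**(a)** *For $a\ge1$ the density of $\tau/a$ is at most $C\psi_1(\cdot|1)$, with $\psi_1$ from Eq. (5). Its law converges to $\psi_1(\cdot|1)$ as $a\to\infty$.*

The convergence is the Dynkin–Lamperti theorem [9]. For the bound, insert $u(s)\le Cs^{-\beta}$ and $\psi(\tau)\le C\tau^{-1-\alpha}$ into the exact density $\psi(a+\tau)+\int_0^au(s)\psi(a+\tau-s)\,ds$, and use

$$
\int_0^a s^{\alpha-1}(a+\tau-s)^{-1-\alpha}\,ds=\frac{a^\alpha}{\alpha\,\tau^\alpha(a+\tau)}.
$$

**(b)** *For each $M$, the probability that $\tau\ge M\hat a$ is bounded away from zero, uniformly in $a$.*

For scale-free clocks this probability does not depend on $a$. For microscopic clocks and large $a$, use (a). For bounded $a$, it suffices that the very first interval of the clock exceeds $a+M\hat a$.

### The logarithmic law on arbitrary routes

Let $N\beta>1$, and fix a finite $K\le N$ with $\theta=K\beta-1>0$. Order the ages as $a_{(1)}\le a_{(2)}\le\dots$, and set

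$$
h=\int_0^\infty\prod_{j=1}^Ku(a_{(j)}+s)\,ds .
$$

Suppose the next step uses clock $x$, and let $\mathcal B$ be the set of the $K-1$ youngest other clocks. After the step, the $K$ youngest clocks are $x$ and those in $\mathcal B$. Shifting $s$ by $\tau$ and using Eq. (13), we obtain

$$
\mathsf Eh'\le\int_0^\infty u(a_x+s)\prod_{y\in\mathcal B}u(a_y+s)\,ds\le h .
$$

The last inequality holds because $u$ is non-increasing.

Call the step *deep* if $a_x\ge a_{(K)}$. We always have $h\ge c\,\hat a_{(K)}^{-\theta}$ and

$$
h'\le C\int_0^\infty s^{-\beta}(\tau+s)^{-(K-1)\beta}\,ds\le C\tau^{-\theta}.
$$

By (b), a deep step therefore gives $h'\le h/4$ with probability at least $\delta$. The identity $2\sqrt r=1+r-(1-\sqrt r)^2$ then shows that $\mathsf E\sqrt{h'/h}$ is at most $1-\delta/8$ on deep steps and at most $1$ on all others.

Whether a step is deep depends on the route alone. Any stretch of the route that visits $K$ distinct states contains a deep step, namely the first visit in that stretch to the $K$th of them. For some fixed $J$, each stretch of $J$ steps visits $K$ states with conditional probability bounded away from zero. Conditioning on the route and then averaging gives $\langle\sqrt{h_n}\rangle\le Ce^{-cn}$. Since $a_{(K)}\le T_n$, we conclude that

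$$
\big\langle\hat a_{(K)}^{-\theta/2}\big\rangle\le Ce^{-cn}\ \text{ at step } n,\qquad \Pr[n(t)\ge n]\le C(1+t)^{\theta/2}e^{-cn}.\tag{S1}
$$

All moments of $n(t)/\ln t$ thus remain bounded as $t\to\infty$, and it suffices to prove almost sure convergence.

*Scale-free clocks.* The update of the ages and of $T_n$ is linear with nonnegative coefficients. Resetting all ages to $T_m$ at step $m$ can therefore only increase later times, so $\ln(T_n/t_0)$ is subadditive. It lies between $0$ and $\sum_{k<n}\ln(1+X_k)$, whose mean is $n\mu_\infty$.

The $X_n$, together with the lattice steps or the finite chain started from its stationary law, form a stationary ergodic sequence. Kingman's subadditive ergodic theorem [15] gives, almost surely,

$$
\frac{\ln T_n}{n}\to\mu=\inf_n\frac{\langle\ln(T_n/t_0)\rangle}{n}.
$$

The limit holds from every initial state, since each has positive stationary weight. Equation (S1) gives $\mu>0$, and hence $n(t)/\ln t\to1/\mu$. At a revisit $a_{x_n}<T_n$, so the infimum is strictly below $\mu_\infty$ whenever revisits are possible.

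We also need that, almost surely,

$$
\tau_n\ge e^{c_*n}\quad\text{for all large }n,\tag{S2}
$$

for some constant $c_*>0$. By (S1) and the Borel–Cantelli lemma, $a_{(K)}$ eventually exceeds $e^{cn}$. At a deep step $\tau_n\ge X_na_{(K)}$, and at every step $\tau_n\ge X_n\tau_{n-1}$. The gaps between deep steps and the numbers $|\ln X_n|$ have exponential tails, so both are almost surely $O(\ln n)$. Thus $\ln\tau_n\ge cn-O(\ln^2n)$, which proves (S2).

*Microscopic clocks.* Couple the two kinds of clocks by using the same route and applying their quantile functions to the same uniform random numbers. A microscopic step at age $a$ is then $\tau_n=X_n^{(a)}a$. Put

$$
\epsilon_n(R)=\sup_{a\ge R}\big|\ln(X_n^{(a)}/X_n)\big| .
$$

These variables are independent and identically distributed. By (a) they tend to zero as $R\to\infty$. They are also dominated by an integrable variable, since $X^{(a)}$ at quantile $U$ lies between the quantiles $U/C$ and $1-(1-U)/C$ of $X$. Hence $\langle\epsilon(R)\rangle\to0$.

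By linearity and positivity, a step at an age of at least $R$ worsens the ratio between the two processes by at most a factor $e^{\epsilon_n(R)}$. Suppose that the microscopic process eventually has $\tau_n\ge R$. Since $a_{x_n}\ge\tau_{n-1}$, it then follows that

$$
\limsup_{n\to\infty}\big|n^{-1}\ln T_n-\mu\big|\le\langle\epsilon(R)\rangle .
$$

It remains to verify this supposition for every large $R$. Take $R$ with $\langle\epsilon(R)\rangle<c_*$. By (S2), the scale-free process satisfies

$$
\xi=\inf_{k\ge1}\frac{\tau_k}{T_1}\exp\Big[-\sum_{j=1}^k\epsilon_j(R)\Big]>0\quad\text{almost surely}.
$$

Choose $R'\ge R$ with $\Pr[R'\xi\ge R]\ge1/2$ for every initial state.

After a microscopic waiting time of at least $R'$, all nonzero ages are at least $R'$. They dominate the ages of a new scale-free process after its first step, rescaled to $T_1=R'$. By induction along the coupling, all later waiting times are then at least $R$ with probability at least $1/2$. By (b), a waiting time of at least $R'$ has probability at least $\delta$ at any step.

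The event that $\tau_n\ge R$ eventually thus has conditional probability at least $\delta/2$ given any history. By Lévy's zero–one law it is almost sure. Letting $R\to\infty$ proves the first line of Eq. (3).

### Moments on the ring

In this section the clocks are scale-free, $N\beta>1$, and we abbreviate $\mu=\mu_N$ and $z_n=-\ln b_n$.

*A martingale.* For $n\ge N$ let $v_n=(\tau_{n-1},\dots,\tau_{n-N+1})$, and write $|v|=\sum_iv_i$. Equation (6) reads $v_{n+1}=M_{X_n}v_n$, where $M_Xv=(X|v|,v_1,\dots,v_{N-2})$. The key property is the symmetry

$$
[M_Xv,w]=X|v||w|+\sum_{i+j\le N-1}v_iw_j=[v,M_Xw].
$$

Following a standard device for products of random matrices [16], define $f(v)=\langle\ln[v,W]\rangle$, averaged over $W$ only. We have $|v|W_1\le[v,W]\le|v|$. Moreover, $\ln W_1$ has all moments, by the mixture representation of $p$. Hence $|f(v)-\ln|v||\le C$.

Stationarity of $p$ means that $M_XW=e^zW'$, where $W'$ has the law of $W$ and $\langle z\rangle=\mu$. The symmetry therefore gives

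$$
\mathsf Ef(M_Xv)=\langle\ln[v,M_XW]\rangle=f(v)+\mu .
$$

Thus $f(v_n)-n\mu$ is a martingale. Since $X_n\le S_{n+1}/S_n\le1+X_n$, its increments have a uniformly bounded exponential moment.

*Regeneration.* Because $\mu>0$, for small $\epsilon>0$ we have $\mathsf E\,e^{-\epsilon(f'-f)}\le\rho<1$. The conditional mean of $(S_n/S_{n+k})^\epsilon$ is therefore at most $C\rho^k$. Put $D_n=T_n/S_n=1/(1-\Pi)$. From $T_{n+k}\le T_n+\sum_{i=1}^kS_{n+i}$ we obtain

$$
\langle D_{n+k}^\epsilon\mid\text{history up to }n\rangle\le C\rho^kD_n^\epsilon+C.\tag{S3}
$$

Fix $k\ge N$ with $C\rho^k\le1/2$. If $D_n\le R$, Eq. (7) shows that the joint density of the next $N-1$ ratios is at least $\delta_R\prod_j\lambda(b_j)\mathbf 1\{b_j\le1/2\}$, with $\delta_R>0$.

These are the geometric drift and minorization conditions for the chain observed every $k$ steps. The splitting construction [17] consequently cuts the sequence of ratios, after an initial block, into independent and identically distributed blocks. The number $\ell$ of steps in a block has an exponential moment. So does its logarithmic duration $Y=\sum z_n$, since $z_{n+1}\le\ln(1+X_n)$. The same holds for the initial block, because $\langle D_N^\epsilon\rangle<\infty$. Finally, $Y$ has a density. In particular, $p$ is the unique stationary law and $\mu=\langle Y\rangle/\langle\ell\rangle$.

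We now use the limit theorems for cumulative processes with such blocks [18]. Put $\sigma^2=\langle(Y-\mu\ell)^2\rangle/\langle\ell\rangle$, which is positive. Then $(\ln T_n-n\mu)/\sqrt n$ is asymptotically a centered Gaussian of variance $\sigma^2$. Likewise, $(n(t)-\mu^{-1}\ln t)/\sqrt{\ln t}$ is asymptotically a centered Gaussian of variance $\sigma^2/\mu^3$, and all its moments converge.

*The variance.* Write $f(v_n)=\ln T_n+\phi_n$, where $\phi_n=f(v_n/T_n)$. In the stationary state $\phi=f(V)$, and the martingale increment is $d=z'-\mu+\phi'-\phi$. It is orthogonal to $\phi$. The martingale central limit theorem therefore identifies

$$
\sigma^2=\langle d^2\rangle=\langle(z'-\mu+\phi')^2\rangle-\langle\phi^2\rangle=\operatorname{Var}z+2\operatorname{Cov}(z,\phi).
$$

This is Eq. (10).

*The mean.* Optional stopping at $\nu=\max\{N,n(t)+1\}$ gives

$$
\mu(\langle\nu\rangle-N)=\ln t+\langle\ln(T_\nu/t)+\phi_\nu\rangle-\langle f(v_N)\rangle .
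$$

We evaluate the middle term with the key renewal theorem [18]. We apply it to pairs of consecutive blocks, since $\phi$ depends on $N-1$ ratios. Integrating the term over the values of $\ln t$ covered by one step yields $z^2/2+z\phi$. Hence

$$
\langle\ln(T_\nu/t)+\phi_\nu\rangle\to\frac{\langle z^2/2+z\phi\rangle}{\mu}=\frac{\sigma^2}{2\mu}+\frac\mu2+\langle\phi\rangle .
$$

The first $N$ steps use fresh clocks, so $\langle f(v_N)\rangle=\ln t_0+N\mu_\infty+\langle f(V^0)\rangle$. With $L=\ln(t/t_*)$ and $t_*$ from Eq. (11), we arrive at

$$
\langle n(t)\rangle=\frac L\mu+\frac{\sigma^2}{2\mu^2}-\frac12+o(1).
$$

The second moment of $n(t)-L/\mu$ is $\sigma^2L/\mu^3+o(L)$, and its $j$th absolute moment is $O(L^{j/2})$. The binomial expansion of $n^q$ about $L/\mu$ now gives Eq. (1).

*Special cases.* Since $c_1=\alpha$ and $c_m$ decreases, the components $m\ge1$ of $p$ have total weight $O(\alpha^N)$. This remains true when they are weighted by powers of $\ln(m+2)$, which bound the moments of $\ln b$ and $\ln(1-b)$. Furthermore,

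$$
[V,W]\ge\Big(\sum_{i\le k}V_i\Big)\Big(\sum_{j\le k}W_j\Big),\qquad k=\lfloor N/2\rfloor,
$$

where $\sum_{i\le k}V_i=1-b_1\cdots b_k$. Hence $\ln[V,W]$ and $\ln[V^0,W]$ tend to zero in mean square as $N\to\infty$. It follows that $\mu_N\to\mu_\infty$, $\sigma_N^2\to\Psi'(\alpha)-\pi^2/6$ and $t_*\to t_0$, which are the constants of Ref. [5].

For $N=2$, $p$ is a beta density with parameters $(\alpha,1-2\alpha)$, so $\mu_2=\Psi(1-\alpha)-\Psi(\alpha)=\pi\cot\pi\alpha$. For $N=3$ we use Dixon's theorem [19], valid for $1+r/2-s-w>0$:

$$
\sum_{m\ge0}\frac{\Gamma(r+m)\Gamma(s+m)\Gamma(w+m)}{m!\,\Gamma(1+r-s+m)\Gamma(1+r-w+m)}=\frac{\Gamma(r/2)\Gamma(s)\Gamma(w)\Gamma(1+r/2-s-w)}{2\,\Gamma(1+r-s-w)\Gamma(1+r/2-s)\Gamma(1+r/2-w)} .
$$

Apply $2\partial_r+\partial_s$ to the logarithm of both sides at $r=s=w=\alpha$. The left side gives $-3\mu_3$. The right side gives $\Psi(\alpha/2)+\Psi(\alpha)-\Psi(1-\alpha)-\Psi(1-\alpha/2)$. The reflection formula yields Eq. (12).

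### Growth at and below the threshold

Now let the clocks be microscopic and $N\beta\le1$. Define

$$
\Lambda(R)=\int_0^Ru(s)^N\,ds,\qquad H_R=\int_0^R\prod_yu(a_y+s)\,ds,
$$

both equal to zero for $R\le0$. For a step from $x$, put $g=\prod_{y\ne x}u(a_y+\tau)\le C$. Multiplying Eq. (13) by $\prod_{y\ne x}u(a_y+s)$ and integrating gives

$$
H_R=\mathsf EH'_{R-\tau}+\mathsf E\big[g\,\mathbf 1\{\tau\le R\}\big].\tag{S4}
$$

We use this with $R=t-T_n$ and sum over $n$. Since $T_n\to\infty$, we obtain the exact sum rule

$$
\Big\langle\sum_{k<n(t)}g_k\Big\rangle=\Lambda(t)-\Lambda(t_0).\tag{S5}
$$

For $N\beta<1$ we have $\Lambda(t)\asymp t^{1-N\beta}$. As $g$ is bounded, the lower bound in the last line of Eq. (3) follows.

For the remaining bounds, let $S=\max_ya_y$ and

$$
F=\int_0^\infty\Big[u(s)^N-\prod_yu(a_y+s)\Big]ds .
$$

Monotonicity of $u$ gives

$$
\Lambda(S)-u(S)\int_0^Su(s)^{N-1}ds\le F\le\Lambda(S).
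$$

With $u\sim Bs^{-\beta}$, this shows that $1+F\asymp(1+S)^{1-N\beta}$ for $N\beta<1$, and that $F=\Lambda(S)+O(1)$ for $N\beta=1$.

Subtract (S4) from $\Lambda(R)$ and let $R\to\infty$. By concavity of $\Lambda$,

$$
\mathsf E[\Lambda(R)-\Lambda(R-\tau)]\le\Lambda(R)\,\mathsf E\min(1,\tau/R)=O\big(\Lambda(R)R^{-\alpha}\big)\to0 .
$$

Monotone convergence therefore gives

$$
\mathsf EF'=F+\mathsf Eg.\tag{S6}
$$

Call a step deep if it uses an oldest clock, and let $k(t)$ count the deep steps begun by time $t$. A stretch of the route that visits all states contains a deep step. The mean number of steps to the next one is thus bounded given any history, and $\langle n(t)\rangle\le C[1+\langle k(t)\rangle]$. Since $S'\ge\tau$, fact (b) shows that on a deep step, with probability at least $\delta$, we have $1+F'\ge4(1+F)$ if $N\beta<1$, and $F'\ge F+1$ if $N\beta=1$.

*Upper bound for $N\beta<1$.* With $\Phi=1+F$ we have

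$$
\sqrt{\Phi'}-\sqrt\Phi=\frac{\Phi'-\Phi-(\sqrt{\Phi'}-\sqrt\Phi)^2}{2\sqrt\Phi}.
$$

By (S6), the conditional mean of this increment is at most $\frac12\mathsf Eg-\frac\delta2\mathbf 1\{\text{deep}\}$. Sum over the steps begun by time $t$, first truncating at a fixed step number. Then (S5) gives $\delta\langle k(t)\rangle\le C+\Lambda(t)$, which completes the last line of Eq. (3).

*Upper bound for $N\beta=1$.* By (S6),

$$
\mathsf E(F'^2-F^2)=\mathsf E(F'-F)^2+2F\,\mathsf Eg\ge\delta\,\mathbf 1\{\text{deep}\}.\tag{S7}
$$

The same summation gives $\delta\langle k(t)\rangle\le\langle\Lambda(T_{n(t)+1})^2\rangle$. The time $T_{n(t)+1}$ is the first tick after $t$ of one of the $N$ clocks. By (a), the right side is therefore $O(\ln^2t)$.

*Lower bound for $N\beta=1$.* Put $\Delta=\ln[(1+S')/(1+S)]$. We have $\tau\le S'\le S+\tau$, and $S'\ge S$ unless the step is deep. For an age below $1$, $\tau$ is at most $1$ plus the forward waiting time at age $1$. Together with (a), these facts give $\mathsf Ee^{\epsilon|\Delta|}\le C$ for small $\epsilon>0$.

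Now $|F'-F|\le C(1+|\Delta|)$, and

$$
g\le Cu(S')\le C(1+S)^{-\epsilon}e^{\epsilon|\Delta|}.
$$

Since $F\le C\ln(1+S)$, both terms in the middle of (S7) are bounded. Hence $\langle F_n^2\rangle\le C(1+n)$.

Take $n=\lfloor\eta\ln^2t\rfloor$. If $T_n>t$, some waiting time exceeds $(t-t_0)/n$, so $\max_{k\le n}F_k\ge c\ln t$ for large $t$. Doob's inequality for the nonnegative submartingale $F_k$ bounds the probability of this event by $C\eta+o(1)$. For small $\eta$ and large $t$ we therefore have $n(t)\ge\lfloor\eta\ln^2t\rfloor$ with probability at least $1/2$. This completes the proof of Eq. (3).
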